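\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{assumption}{Assumption}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\ins}[1]{\textsf{#1}}
\def\Ot{\widetilde{O}}
\def\mc{\mathcal}
\def\E{\mathbb{E}}
\def\defeq{\triangleq}
\def\yes{\mathrm{yes}}
\def\no{\mathrm{no}}

\begin{document}

\title{Soundness Limits for the Quantum Cook--Levin Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how large a gap a local Hamiltonian can have when it encodes a quantum circuit with $T$ gates and the norms of its terms add up to one. The Feynman--Kitaev construction gives a gap of order $T^{-3}$, which has been the best known value for general circuits. We first show that no reweighting of its sequential clock improves the promise gap. We then construct $8$-local Hamiltonians on a nearly linear number of qubits whose promise gap and spectral gap are of order $T^{-2}$, up to logarithmic factors. Finally, we establish that the exponent $2$ is optimal for constructions that depend smoothly on the gates, and for polynomial-size constructions that accept a classical oracle as a gate. These limits hold even for frustrated Hamiltonians, for which Ganti and Somma had left the range between $T^{-2}$ and $T^{-1}$ open.
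\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{he} subject of this work is the soundness that is lost when a quantum computation is checked by looking at a few qubits. The classical Cook--Levin reduction turns a verifier with $T$ gates into local constraints, a fraction $\Omega(1/T)$ of which must be violated if the verifier rejects every witness. Its quantum counterpart \cite{Feynman,KSV} produces a local Hamiltonian, and the energy per term of a rejected instance is only of order $T^{-3}$. Is the cubic loss inherent in quantum computation, or is it caused by the clock? Can it be reduced by weighting the terms, or by letting gates act in parallel? Can frustrated Hamiltonians do better than frustration-free ones? These questions bear on the quantum PCP conjecture \cite{AAV}, which asks for constant energy per term, and on adiabatic computation \cite{ADKLLR}, whose cost is governed by the spectral gap. We answer them by identifying the optimal exponent for reductions that treat the gates as black boxes.

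The Feynman--Kitaev Hamiltonian has $\Theta(T)$ terms of unit norm and has been analyzed in detail. Bausch and Crosson \cite{BC} and Caha, Landau, and Nagaj \cite{CLN} raised Kitaev's bound on its promise gap to $\Omega(T^{-2})$, and Watson \cite{Watson} sharpened the estimate. Division by the number of terms gives $T^{-3}$. This is the figure quoted in \cite{ABN}, where the poor soundness of the reduction is described as the main bottleneck for the quantum PCP conjecture. Subsequent works improve other parameters. They treat shallow noisy circuits \cite{ABN}, amplify the fraction of violated terms rather than the energy \cite{BNZ}, amplify the energy while increasing the locality \cite{BMVZ}, or save clock qubits \cite{CHLS}. To our knowledge, no construction of constant locality has improved the exponent $3$ for general circuits.

Upper bounds were also studied before. The bounds in \cite{BC} concern tridiagonal clocks, and branching clocks whose ground-state amplitudes are not too small; the bound in \cite{GC} concerns history states. Ganti and Somma \cite{GS} considered general Hamiltonians that depend on an oracle. They bounded the spectral gap by about $T^{-2}$ in the frustration-free case, but only by about $T^{-1}$ otherwise. In the present work we assume neither a clock nor the absence of frustration.

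We begin with sequential clocks, for which the source of the cubic loss is easy to see: at any moment only two of the $T$ propagation terms can act. Our construction lets a large part of the Hamiltonian act at all times, even when the circuit is inherently sequential. It rewrites the circuit with a few reusable layers, executes the gates of a layer in arbitrary order, and uses weights to cancel the entropy of the ordering. The ingredients have precedents. Parallel clocks appear in \cite{BT,BCNY}, and the latter work combines them with sorting networks. Nested memories are used for oblivious simulation in \cite{PF}. Choosing a distribution first and enforcing it by detailed balance goes back to \cite{Hastings} and was applied to clocks in \cite{BC}, while weights that cancel a density of states are the basis of multicanonical sampling \cite{BN}.

The results show that every circuit of $T$ two-qubit gates from a fixed finite set can be encoded in an $8$-local Hamiltonian with normalized gap $T^{-2}/\mathrm{polylog}\,T$. The precise statement is in Sec.~\ref{sec:summary}. They also show that the exponent cannot be lowered by any black-box construction, in the two senses defined in Sec.~\ref{sec:limits}.

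\emph{Notation}: We write $\|\cdot\|$ for the Euclidean and operator norms, $(\cdot)^\dagger$ for the adjoint, $\mathrm{Re}\,A$ for $(A+A^\dagger)/2$, and $\lambda_{\min}(\cdot)$ for the smallest eigenvalue. The Pauli matrices are $\sigma^x$ and $\sigma^z$. The symbol $\Ot(\cdot)$ hides factors that are polynomial in $\log T$ and in the parameters $w$ and $g$ introduced next.

\subsection{Circuits and Performance Measures}
We adopt the following model.

\begin{assumption}[Circuits]
\label{asm:circuit}\hfill
\begin{enumerate}
\item The gates are taken from a list $G_1,\dots,G_g$ of arbitrary unitaries on $w$ qubits each, where $w\ge2$ is a power of two.
\item The circuit has $T$ gates, with arbitrary connectivity, on at most $wT$ qubits. Each qubit is either part of the witness or an ancilla prepared in $\ket0$.
\item One designated qubit is measured at the end, and the outcome $1$ means acceptance. The largest acceptance probability over all witnesses is denoted by $p$. \hfill\IEEEQED
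\end{enumerate}
\end{assumption}

\noindent The ordinary case is $w=2$ and $g=O(1)$. Larger values of $w$ are needed only for oracle gates.

A Hamiltonian $H=\sum_jh_j$ is $k$-local if every term acts on at most $k$ qubits. Since all gaps scale with $H$, a comparison between constructions requires a common budget. We call $\sum_j\|h_j\|$ the \emph{total strength} and impose
\begin{equation}
\label{eqn:budget}
\boxed{\sum_j\|h_j\|\le1}
\end{equation}
This is the normalization used in the quantum PCP conjecture, up to a factor of two. Indeed, if $H$ has $m$ positive semi-definite terms, splitting $h_j$ into $\lceil m\|h_j\|\rceil$ equal parts and padding with zeros writes $H/2$ as the average of $2m$ terms between $0$ and $I$.

A construction has \emph{promise gap} $E_\no-E_\yes$ if $\lambda_{\min}(H)\le E_\yes$ whenever $p\ge2/3$, and $\lambda_{\min}(H)\ge E_\no$ whenever $p\le1/3$. The \emph{spectral gap} is the difference between the two smallest distinct eigenvalues. It is the relevant measure when there is no witness and the ground state is meant to carry the output of the circuit.

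\section{Sequential Clock Constructions}
\label{sec:seq}
For a circuit $U_T\cdots U_1$, the weighted Feynman--Kitaev Hamiltonians of \cite{BC} act on the valid clock states as
\begin{equation}
\label{eqn:seq}
\sum_{t=0}^Ta_t\proj t\otimes I+2\sum_{t=1}^T\mathrm{Re}\big(b_t\ket t\bra{t-1}\otimes U_t\big)
\end{equation}
plus nonnegative penalties for a wrong input at time $0$ and for rejection at time $T$. The coefficients do not depend on the gates. Each step is a separate local term, so \eqref{eqn:budget} requires $\sum_t|b_t|\le1$.

Let $\chi$ be a unit ground vector of the tridiagonal matrix with entries $\{a_t,b_t\}$, and let $E$ be its eigenvalue. Conjugation by $\sum_t\proj t\otimes U_t\cdots U_1$ removes the gates from \eqref{eqn:seq}, so $E_\yes\ge E$. Now take the rejecting circuit that applies identities to one ancilla. The state
\[
\sum_t\chi_t\ket t\otimes(\cos\vartheta_t\ket0+\sin\vartheta_t\ket1),\qquad \vartheta_0=0,\quad\vartheta_T=\pi/2
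\]
pays no penalty. Its energy is at most $E+\sum_t|b_t|v_t(\vartheta_t-\vartheta_{t-1})^2$, where $v_t\defeq|\chi_{t-1}\chi_t|$ and $\sum_tv_t\le1$. If some $|b_t|v_t$ vanishes, the excess can be made zero. Otherwise, increments proportional to $(|b_t|v_t)^{-1}$ give the excess $(\pi/2)^2/\sum_t(|b_t|v_t)^{-1}$. By H\"older's inequality,
\[
T^3\le\Big(\sum_t\frac1{|b_t|v_t}\Big)\Big(\sum_t|b_t|\Big)\Big(\sum_tv_t\Big)
\]
and we conclude that, for every choice of weights,
\begin{equation}
\label{eqn:seqbound}
\boxed{E_\no-E_\yes\le\frac{\pi^2}{4T^3}}
\end{equation}
A better construction must therefore share its strength among many steps of the computation.

\section{A Construction with Reusable Layers}
\label{sec:construction}

\subsection{Layers}
\label{sec:layers}
A \emph{layer} of \emph{width} $s$ is a collection of $s$ gates on disjoint sets of qubits. In Appendix~\ref{app:layers} we build a sequence of layers that depends only on $T$ and on the gate list. It acts on a data register and a program register of $\Ot(T)$ qubits and has the following properties.
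\begin{itemize}
\item For every circuit there is a classical program string, computable in polynomial time, with which the sequence applies the circuit to the data register.
\item Every gate is a swap, a controlled swap, or a controlled $G_a$.
\item Only $\Ot(1)$ distinct layers occur, and the widths along the whole sequence add up to $\Ot(T)$.
\end{itemize}
Wide layers are thus used rarely and narrow layers often. We shall give unit strength to each distinct layer and divide it evenly among its gates.

\subsection{Sweeps and Their Weights}
\label{sec:sweeps}
Let $S$ be the largest width, and introduce $S$ \emph{flag} qubits. A layer $\mc L$ of width $s$ is executed in two \emph{sweeps} of $s$ \emph{moves} each. A move $\ins{Up}(\mc L)$ changes any one flag $i\le s$ from $0$ to $1$ and applies gate $i$. A move $\ins{Down}(\mc L)$ changes any one flag $i\le s$ from $1$ to $0$ and applies no gate.

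After $k$ moves there are $\binom sk$ possible flag strings. Without a correction, the middle of a sweep would carry exponentially more probability than its ends. We therefore give these strings the weight $2^{-\ell_s(k)}$, where the integers $\ell_s(k)$ satisfy
\begin{equation}
\label{eqn:ell}
\frac12\le2^{-\ell_s(k)}\binom sk\le2,\qquad\ell_s(0)=\ell_s(s)=0
\end{equation}
An efficiently computable choice is given in Appendix~\ref{app:layers}. Note that $|\ell_s(k)-\ell_s(k-1)|\le\log_2S+2$.

A local term cannot read $k$, so the weight is changed by one factor of two at a time. Block $k$ of a sweep consists of one move followed by $\lceil\log_2S\rceil+2$ further \emph{instructions}. The first $|\ell_s(k)-\ell_s(k-1)|$ of these are \ins{Halve} if $\ell_s$ increases and \ins{Double} if it decreases. The remaining ones are \ins{Idle}. The complete instruction list $\iota(0),\iota(1),\dots$ consists of:
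\begin{enumerate}
\item one instruction \ins{End};
\item for each layer in the sequence, the $s$ blocks of its \ins{Up} sweep, then $\ins{Check}(1^s0^{S-s})$, then the $s$ blocks of its \ins{Down} sweep, then $\ins{Check}(0^S)$;
\item $M$ copies of an instruction \ins{Out}.
\end{enumerate}
To fix $M$, assign to every instruction in block $k$ of a sweep of width $s$ the number
\begin{equation}
\label{eqn:omega}
\omega\defeq\frac{s+1}{\min\{k,\,s+1-k\}}
\end{equation}
and assign $\omega=1$ to all other instructions. Let $M_0$ be the sum of $\omega$ over the first two parts of the list. Each sweep contributes $\Ot(s)$ by the harmonic sum, so $M_0=\Ot(T)$. We take the smallest $M\ge2M_0$ for which the length of the list is a power of two, say $2^r$.

\subsection{The Clock}
\label{sec:clock}
The function $\iota$ is computed by a Boolean circuit of size $\Ot(1)$ (Appendix~\ref{app:layers}). From this fact we derive in Appendix~\ref{app:clock} a clock on $\Ot(1)$ qubits that spends $K=\Ot(1)$ steps on each instruction. It has $L\defeq K2^r=\Ot(T)$ \emph{valid} basis states $\ket t$, indexed by the \emph{positions} $t=0,\dots,L-1$. Step $t$ leads from position $t-1$ to position $t$, modulo $L$. Step $\tau K$ carries the instruction $\iota(\tau)$, and all other steps are idle. The clock has two properties.
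\begin{itemize}
\item The valid states are exactly the solutions of $\Ot(1)$ classical constraints on at most five bits each.
\item There are $6$-local operators $A_1,\dots,A_{K-1}$, and a $4$-local operator $A_\iota$ for each distinct instruction $\iota$. All are partial isometries with square zero. They and their adjoints preserve the span of the valid states, on which they equal
\begin{equation}
\label{eqn:A}
A_u=\sum_\tau\ket{\tau K+u}\bra{\tau K+u-1},\qquad
A_\iota=\sum_{\tau:\,\iota(\tau)=\iota}\ket{\tau K}\bra{\tau K-1}
\end{equation}
\end{itemize}
One local operator therefore serves all occurrences of an instruction.

\subsection{The Hamiltonian}
Let $F=A\otimes B$, where $A$ is one of the operators \eqref{eqn:A} and $B$ is a partial isometry on the other registers. For $\rho>0$, the operator
\[
h(F,\rho)\defeq\frac{\rho F^\dagger F+FF^\dagger-\sqrt\rho\,(F+F^\dagger)}{1+\rho}
\]
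is a projector, and
\begin{equation}
\label{eqn:square}
\bra\psi h(F,\rho)\ket\psi=\frac{\|FF^\dagger\psi-\sqrt\rho\,F\psi\|^2}{1+\rho}
\end{equation}
Let $N_0=\Ot(T)$ be the total number of flag, data, and program qubits. We define $H'$ as the sum of the following terms.
\begin{enumerate}
\item For every clock constraint, the projector onto its violation.
\item The terms $h(A_u,1)$, and the term $h(A_\iota,\rho)$ for every distinct instruction other than a move or \ins{End}. Here $\rho=1/2$ for \ins{Halve}, $\rho=2$ for \ins{Double}, and $\rho=1$ otherwise.
\item For every distinct layer $\mc L$, with gates $V_1,\dots,V_s$, the terms
\[
\frac1s\sum_{i=1}^s\Big[h\big(A_{\ins{Up}(\mc L)}\otimes\ket1\bra0_i\otimes V_i,1\big)+h\big(A_{\ins{Down}(\mc L)}\otimes\ket0\bra1_i,1\big)\Big]
\]
where the subscript $i$ on the middle factors refers to flag $i$.
\item For every distinct $\iota=\ins{Check}(z)$, and for $\iota=\ins{End}$ with $z=0^S$, the flag penalties
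\[
\frac1{N_0}\sum_{i=1}^S\big(A_\iota^\dagger A_\iota+A_\iota A_\iota^\dagger\big)\otimes\proj{1-z_i}_i
\]
\item For every ancilla or program qubit, with prescribed initial value $y$, the input penalty
\[
\frac1{N_0}A_{\ins{End}}A_{\ins{End}}^\dagger\otimes\proj{1-y}
\]
\end{enumerate}
Since \ins{End} has no propagation term, the positions form a path from $0$ to $L-1$. The largest terms are those in item 3, which act on at most $4+1+(w+1)=w+6$ qubits. There are $\Ot(T)$ terms, and they fall into $\Ot(1)$ groups whose coefficients add up to at most one. The sum $W$ of all coefficients is therefore $\Ot(1)$, and
\[
H_0\defeq H'/W
\]
satisfies \eqref{eqn:budget}.

\section{Performance Analysis for the Layered Construction}
\label{sec:analysis}
The span of the valid clock states is invariant under $H'$, and $H'\ge I$ on its orthogonal complement because of item 1. We may therefore work within this span. Some care is needed with the flags, because no local term can compare their number with the count kept by the clock.

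\subsection{The Energy as a Sum of Squares}
Let $\rho_t$ be the ratio attached to step $t$, with $\rho_t=1$ for moves and idle steps, and set $\alpha_t\defeq\rho_1\cdots\rho_t$ and $\alpha_0\defeq1$. We call a pair $(t,f)$ of a position and a flag string a \emph{configuration}, and expand
\[
\psi=\sum_{t,f}\sqrt{\alpha_t}\,\ket t\ket f\otimes u_t(f)
\]
where the vectors $u_t(f)$ belong to the data and program registers. Every step $t\ge1$ defines \emph{edges} from configurations $(t-1,f)$ to configurations $(t,f')$. For a move, $f'$ arises from $f$ by one permitted flip. For any other step, $f'=f$. By \eqref{eqn:square},
\begin{equation}
\label{eqn:energy}
\bra\psi H'\ket\psi=\sum_{\text{edges}}\beta_t\,\|u_t(f')-Vu_{t-1}(f)\|^2+\text{penalties}
\end{equation}
Here $V=V_i$ when an \ins{Up} move flips flag $i$, and $V=I$ otherwise. The coefficient is $\beta_t=\alpha_t/(2s)$ for a move and $\beta_t=\alpha_t/(1+\rho_t)$ for any other step.

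Deleting the \ins{Check} steps divides the path into \emph{segments}. Each segment contains one sweep, except for the last, to which we assign the width $s=0$. Consider a segment of width $s$, and let $z$ be the string that is checked at its start. Let $k_t$ be the number of moves made in the segment up to position $t$. The \emph{offset} and the \emph{tail} of a configuration are
\[
d\defeq\#\{i\le s:f_i\ne z_i\}-k_t\qquad\text{and}\qquad(f_{s+1},\dots,f_S)
\]
Both are preserved by the edges inside the segment. A configuration is \emph{legal} if both are zero. At either end of a segment we have $\alpha_t=1$, there is exactly one legal flag string, and item 4 charges every other string at least $1/N_0$. In particular, no edge joins a legal configuration to an illegal one.

For a legal configuration, let $U_{t,f}$ be the product of all gates applied so far. It is well defined, since the gates of a layer commute and the flags record which of them have acted. For a witness $\xi$, let $\bar\xi$ denote $\xi$ together with the correct ancillas and program. By \eqref{eqn:energy}, the \emph{history state}
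\begin{equation}
\label{eqn:history}
\Psi_\xi\defeq\sum_{(t,f)\text{ legal}}\sqrt{\alpha_t}\,\ket t\ket f\otimes U_{t,f}\,\bar\xi
\end{equation}
has zero energy.

\subsection{Masses and Conductances}
Define the \emph{mass} $\mu_t$ as $\alpha_t$ times the number of legal configurations at position $t$. Define the \emph{conductance} $c_t$ as $\beta_t$ times the number of legal edges of step $t$. Let $\omega_t$ be the number $\omega$ assigned to instruction $\lfloor t/K\rfloor$.

Within block $k$ of a sweep, $\mu_t=\alpha_t\binom sk$, and $\alpha_t$ lies between $2^{-\ell_s(k-1)}$ and $2^{-\ell_s(k)}$. The ratio $\binom sk/\binom s{k-1}=(s+1-k)/k$ lies between $1/\omega_t$ and $\omega_t$. Outside the blocks, $\mu_t=1$. It follows from \eqref{eqn:ell} that
\[
\frac1{2\omega_t}\le\mu_t\le2\omega_t
\]
If step $t$ is not a move, then $c_t\ge\mu_t/3\ge1/(6\omega_t)$. If it is the $k$th move, then $\mu_{t-1}\ge1/2$ by \eqref{eqn:ell}, and
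\[
c_t=\mu_{t-1}\frac{s+1-k}{2s}\ge\frac1{4\omega_t}
\]
The last $KM$ positions belong to \ins{Out} instructions and have unit mass. The other positions have total mass at most $2KM_0\le KM$. Hence,
\begin{equation}
\label{eqn:ZR}
\boxed{\mc Z\defeq\sum_{t=0}^{L-1}\mu_t\le2KM\le2L,\qquad
\mc R\defeq\sum_{t=1}^{L-1}\frac1{c_t}\le6K(M_0+M)\le9L}
\end{equation}

\subsection{Spectral Gap}
Let $\psi$ be arbitrary. We may subtract a history state from $\psi$ without changing its energy, and we do this so that $u_0(0^S)$ becomes orthogonal to every vector $\bar\xi$. The input penalty is then at least $\|u_0(0^S)\|^2/N_0$.

We partition the configurations into \emph{classes}. All legal configurations form one class. The illegal ones are grouped by segment, offset, and tail. Every class receives an \emph{anchor} position $t^*$:
\begin{itemize}
\item the position $0$ for the legal class;
\item the first position of the segment for an illegal class with $d\ge0$;
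\item the last position of the segment for an illegal class with $d<0$.
\end{itemize}
An illegal class occupies the positions of its segment for which $0\le k_t+d\le s$. Each class therefore occupies an interval that contains its anchor.

Fix a class. Let $\mu_t'$ and $c_t'$ be defined like $\mu_t$ and $c_t$, but by counting the configurations and edges of this class. Let $a_t$ be the root mean square of $\|u_t(f)\|$ over its configurations at position $t$. Let $e_t$ be the root mean square of $\|u_t(f')-Vu_{t-1}(f)\|$ over its edges of step $t$. Both endpoints of a uniformly random edge are uniformly distributed, and $V$ is unitary. The triangle inequality in mean square thus gives
\begin{equation}
\label{eqn:lipschitz}
|a_t-a_{t-1}|\le e_t
\end{equation}
The class is penalized at its anchor, so its contribution $\mc E$ to \eqref{eqn:energy} obeys
\begin{equation}
\label{eqn:classenergy}
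\mc E\ge\frac{\mu'_{t^*}a_{t^*}^2}{N_0}+\sum_tc_t'e_t^2
\end{equation}

We next compare the class with the legal one. Set $\phi(k)\defeq\binom s{k+d}/\binom sk$, so that $\phi\equiv1$ for the legal class. Since
\[
\frac{\phi(k)}{\phi(k-1)}=\frac k{k+d}\cdot\frac{s+1-k-d}{s+1-k}
\]
the function $\phi$ is nonincreasing when $d\ge0$ and nondecreasing when $d<0$. In both cases it can only grow in the direction of the anchor. We have $\mu_t'=\mu_t\phi(k_t)$, and $c_t'=c_t\phi(k_t)$ if step $t$ is not a move. For the $k$th move, counting the edges from either side gives
\[
\frac{c_t'}{c_t}=\phi(k)\,\frac{k+d}k=\phi(k-1)\,\frac{s+1-k-d}{s+1-k}
\]
which is at least $\phi(k)$ if $d\ge0$, and at least $\phi(k-1)$ if $d<0$. Recall also that $\mu_{t^*}=1$. Consequently, for every position $t$ of the class and every step $j$ between $t$ and $t^*$,
\begin{equation}
\label{eqn:compare}
c_j'\ge c_j\,\phi(k_t),\qquad\mu'_{t^*}\ge\phi(k_t)
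\end{equation}
We sum \eqref{eqn:lipschitz} over these steps and apply the Cauchy--Schwarz inequality with \eqref{eqn:classenergy} and \eqref{eqn:compare}:
\[
a_t^2\le\Big(a_{t^*}+\sum_je_j\Big)^2\le\Big(\frac{N_0}{\mu'_{t^*}}+\sum_j\frac1{c_j'}\Big)\mc E\le\frac{N_0+\mc R}{\phi(k_t)}\,\mc E
\]
The part of $\psi$ that lies in the class therefore has squared norm
\[
\sum_t\mu_t\phi(k_t)a_t^2\le\mc Z(N_0+\mc R)\,\mc E
\]
Different classes use disjoint contributions to \eqref{eqn:energy}. Adding over the classes, we find that the squared distance of the original vector from the space of history states is at most $\mc Z(N_0+\mc R)\bra\psi H'\ket\psi$. The kernel of $H_0$ thus consists exactly of the history states. By \eqref{eqn:ZR}, every nonzero eigenvalue of $H_0$ is at least
\begin{equation}
\label{eqn:gap}
\boxed{\Delta_0\defeq\frac1{2WL(N_0+9L)}=\frac1{\Ot(T^2)}}
\end{equation}

\subsection{Promise Gap}
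We add a weak output penalty, in the manner of \cite{DGF}. Let $\Pi\defeq A_{\ins{Out}}A_{\ins{Out}}^\dagger\otimes\proj0$, where the second factor acts on the output qubit. For $0<\delta<1$, set
\[
H\defeq\tfrac12(H_0+\delta\Delta_0\Pi)
\]
This Hamiltonian again satisfies \eqref{eqn:budget}. The projector $A_{\ins{Out}}A_{\ins{Out}}^\dagger$ selects $M$ positions of unit mass at which the circuit is complete. The minimum of $\langle\Pi\rangle$ over normalized history states is therefore $\nu\defeq(1-p)M/\mc Z\le1$, and $2\lambda_{\min}(H)\le\delta\Delta_0\nu$.

Conversely, write a unit vector as $\psi=\psi_0+\psi_1$, with $\psi_0$ in the kernel of $H_0$ and $\psi_1$ orthogonal to it. Young's inequality gives
\[
\|\Pi\psi\|^2\ge(1-\delta)\|\Pi\psi_0\|^2-(\delta^{-1}-1)\|\psi_1\|^2
\]
and, together with \eqref{eqn:gap},
\[
2\bra\psi H\ket\psi\ge(1-\delta)\delta\Delta_0\nu\|\psi_0\|^2+\delta\Delta_0\|\psi_1\|^2\ge(1-\delta)\delta\Delta_0\nu
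\]
We arrive at
\begin{equation}
\label{eqn:promise}
\boxed{(1-\delta)\,\gamma\,(1-p)\le\lambda_{\min}(H)\le\gamma\,(1-p),\qquad
\gamma\defeq\frac{\delta\Delta_0M}{2\mc Z}\ge\frac{\delta\Delta_0}{4K}}
\end{equation}

\subsection{Summary}
\label{sec:summary}
We have established the following. Given a circuit that satisfies Assumption~\ref{asm:circuit} and a number $0<\delta<1$, one can construct in polynomial time two $(w+6)$-local Hamiltonians $H_0$ and $H$ on $\Ot(T)$ qubits. Each is a nonnegative combination of $\Ot(T)$ projectors and has total strength at most one. They have these properties:
\begin{enumerate}
\item The Hamiltonian $H_0$ is frustration-free, its ground states are the history states \eqref{eqn:history}, and its spectral gap is at least $1/\Ot(T^2)$. The ground state is unique if there is no witness.
\item Measuring the clock of a ground state of $H_0$ gives one of the last $KM$ positions with probability at least $1/2$. The data register then holds the exact output state of the circuit.
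\item The ground energy of $H$ satisfies \eqref{eqn:promise}, with a known factor $\gamma\ge\delta/\Ot(T^2)$. Perfect completeness is preserved. The choice $\delta=1/4$ gives $E_\yes=\gamma/3$ and $E_\no=\gamma/2$, so the promise gap is at least $1/\Ot(T^2)$.
\end{enumerate}

\noindent\emph{Remark}: By the splitting described after \eqref{eqn:budget}, the result can also be read as a Hamiltonian with $\Ot(T)$ terms of norm at most one and gap $1/\Ot(T)$. This does not conflict with the bound $O(T^{-2})$ of \cite{BC}, which fixes the size of the clock matrix elements. In our construction many terms contribute to the same step. For the same reason the clock qubits take part in many terms, and we do not claim bounded degree or geometric locality.

\section{Performance Limits for Arbitrary Constructions}
\label{sec:limits}
So far we have analyzed particular Hamiltonians. We now bound the gaps of all constructions that use one of the gates as a black box. Some restriction of this type is necessary, since an unrestricted map could evaluate the circuit and output a single-qubit Hamiltonian. We first treat a phase gate, for which the argument is short, and then a classical oracle.

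In this section $T$ counts the calls to the black box; the circuits that we use have $\Ot(T)$ gates in total. The Hamiltonian may depend arbitrarily on the circuit diagram. The thresholds $E_\yes$ and $E_\no$ do not depend on the content of the black box, and $\Delta$ denotes a lower bound on the spectral gap that holds for every content. For the bounds on $\Delta$, the ground state must reveal the answer.

\begin{assumption}[Readout]
\label{asm:readout}
For a circuit without witness, there are a number $\eta>0$ and an observable $Y$ with $\|Y\|\le1$, both independent of the content of the black box, with the following property. If the circuit outputs the bit $b$ with probability at least $2/3$, then $(-1)^b\langle Y\rangle\ge\eta$ in every ground state. \hfill\IEEEQED
\end{assumption}

\noindent The Hamiltonian $H_0$ satisfies this assumption with $\eta=1/6$. For $Y$ we take the projector onto the last $KM$ positions, multiplied by $\sigma^z$ on the output qubit.

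\subsection{Circuits with a Phase Gate}
Let the gate list contain the Hadamard gate and $R_\theta=\mathrm{diag}(1,e^{i\theta})$.

\begin{assumption}[Smooth dependence]
\label{asm:smooth}
For a fixed diagram, the Hamiltonian $H(\theta)$ is $2\pi$-periodic and satisfies $\|d^2H/d\theta^2\|\le\kappa$. \hfill\IEEEQED
\end{assumption}

\noindent The Hamiltonians of Sec.~\ref{sec:summary} satisfy it with $\kappa=1$. By Bernstein's inequality, it holds with $\kappa=q^2$ whenever $\|H\|\le1$ and $H$ is a polynomial of degree $q$ in the gate entries and their conjugates.

Consider the circuit that applies $R_\theta$ to one ancilla $T$ times between two Hadamard gates. At $\theta_j=j\pi/T$ it outputs $j\bmod2$ with certainty. Let $\psi_j$ be a ground state of $H(\theta_j)$, with energy $E_j$. Taylor's formula gives
\begin{equation}
\label{eqn:second}
\bra{\psi_j}H(\theta_{j-1})+H(\theta_{j+1})\ket{\psi_j}\le2E_j+\frac{\kappa\pi^2}{T^2}
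\end{equation}
For the promise gap, take $j=1$. The left side is at least $2E_\no$, while $E_1\le E_\yes$.

For the spectral gap, Assumption~\ref{asm:readout} shows that $\psi_j$ has trace distance at least $\eta$ from every ground state of $H(\theta_{j\pm1})$. It thus has weight at least $\eta^2$ outside each of these ground spaces, and the left side of \eqref{eqn:second} is at least $E_{j-1}+E_{j+1}+2\eta^2\Delta$. The energies cancel when we sum over one period. Therefore,
\begin{equation}
\label{eqn:phasebound}
\boxed{E_\no-E_\yes\le\frac{\kappa\pi^2}{2T^2},\qquad\Delta\le\frac{\kappa\pi^2}{2\eta^2T^2}}
\end{equation}
The second argument is a finite-difference form of the sum-rule bound on the motion of a gapped ground state \cite{SWM}.

\subsection{Circuits with a Classical Oracle}
For $x\in\{0,1\}^N$, where $N$ is a power of two, let $O_x\defeq\sum_i(-1)^{x_i}\proj i$. The gate list now consists of the controlled $O_x$ and the Clifford and $\pi/8$ gates.

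\begin{assumption}[Oracle dependence]
\label{asm:oracle}
For a fixed diagram, the Hamiltonian acts on $Q$ qubits, has norm at most $\Lambda\ge1$, and has the form
\[
H(x)=H_{\mathrm{fix}}+\mathrm{Re}\big[B_0(O_x\otimes I)B_1\cdots(O_x\otimes I)B_q\big]
\]
where $H_{\mathrm{fix}}$ and the possibly rectangular matrices $B_j$ are independent of $x$, and $\|B_j\|\le1$. \hfill\IEEEQED
\end{assumption}

\noindent The case $q=1$ includes the Hamiltonians $H_{\mathrm{fix}}+O_x\otimes P$ with $\|P\|\le1$ that are studied in \cite{GS}. The Hamiltonians of Sec.~\ref{sec:summary} have this last form.

There is no continuous parameter to differentiate in this model. Moreover, the search circuit used in \cite{GS} cannot give a bound below $1/T$ on the spectral gap, because the frustrated Hamiltonian of \cite{FG} attains that value for a single marked item. In Appendix~\ref{app:oracle} we instead vary the density of marked items in a superposition of oracles. We obtain two circuits, each with $T$ oracle calls and $O(T\log N)$ other gates, for which, respectively,
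\begin{equation}
\label{eqn:oraclebound}
\boxed{E_\no-E_\yes=O\Big(\frac{q^2}{T^2}\Big),\qquad\Delta\le\frac{8\pi^2q^2}{\eta^2T^2}}
\end{equation}
The first circuit has $N=\Theta(T^2)$. The second bound holds whenever $N\ge Cq\Lambda^2QT^8/\eta$, for an absolute constant $C$. If $q$ and $\eta$ are constant, and $Q$ and $\Lambda$ are polynomial in the circuit size, then $\log_2N=\lceil\log_2T\rceil^2$ meets this condition for large $T$.

\subsection{Comparing the Constructions}
Table~\ref{table1} collects the results. In both black-box models, the layered construction meets the upper bounds up to logarithmic factors. In particular, frustration cannot improve the worst-case exponent of the spectral gap, which closes the range left open in \cite{GS} for polynomial-size Hamiltonians of the form considered there. Observe also that the upper bounds constrain only an operator norm, whereas our Hamiltonians meet the much stricter budget \eqref{eqn:budget}. The optimal exponent is thus the same for both normalizations.

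\begin{table}[h]
\caption{Worst-Case Gaps at Unit Total Strength}
\label{table1}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
\bfseries Construction & \bfseries Promise gap & \bfseries Spectral gap\\
\hline
Feynman--Kitaev \cite{BC,CLN} & $\Theta(T^{-3})$ & $\Theta(T^{-3})$\\
\hline
Any weighted sequential clock \eqref{eqn:seqbound} & $O(T^{-3})$ & --\\
\hline
Reusable layers \eqref{eqn:gap}, \eqref{eqn:promise} & $\ge1/\Ot(T^2)$ & $\ge1/\Ot(T^2)$\\
\hline
Any oracle construction, earlier bound \cite{GS} & -- & $\Ot(T^{-1})$\\
\hline
Any black-box construction \eqref{eqn:phasebound}, \eqref{eqn:oraclebound} & $O(T^{-2})$ & $O(T^{-2})$\\
\hline
\end{tabular}
\end{table}

\section{Conclusion}
We improved the normalized soundness of the quantum Cook--Levin reduction from $T^{-3}$ to $T^{-2}$, up to logarithmic factors, while keeping constant locality, nearly linear size, and perfect completeness. We then showed that the exponent $2$ is optimal for black-box reductions, for the promise gap as well as for the spectral gap. Any further polynomial improvement must use the structure of a discrete gate set in a way that fails relative to a classical oracle. We leave open whether the logarithmic factors are necessary, and whether the exponent $2$ can be reached when every qubit takes part in a bounded number of terms.

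\appendices

\section{Construction of the Layers and the Instruction List}
\label{app:layers}
We pad the circuit with identities and ancillas so that $T=2^n$ and there are $wT$ data qubits. Let $D_j$ denote the first $w2^j$ of them. We use the Bene\v{s} network \cite{Benes}: on $2^m$ wires there are $2m-1$ fixed stages, each with $2^{m-1}$ disjoint optional swaps, that realize any permutation for suitable switch settings. The settings can be found in polynomial time. Let $C_j$ be a register that holds the settings of this network on $D_j$, so that $|C_j|=\Ot(2^j)$.

The program registers are nested. The register $P_0$ has $g$ bits. For $j\ge1$, the register $P_j$ has two halves of equal length, and its first half is $(P_{j-1},C_j)$. The procedure $\ins{Run}_0$ applies $G_a$ to $D_0$, controlled by bit $a$ of $P_0$, for $a=1,\dots,g$. These are $g$ layers of width one. For $j\ge1$, the procedure $\ins{Run}_j$ performs the following twice:
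\begin{enumerate}
\item apply the stages of the network on $D_j$, controlled by $C_j$;
\item call $\ins{Run}_{j-1}$;
\item apply the same stages in reverse order;
\item swap the two halves of $P_j$, which is one layer.
\end{enumerate}

With a program that contains at most one $1$, the procedure $\ins{Run}_0$ applies any chosen gate, or the identity, to $D_0$. We claim that for $j\ge1$ every circuit of $2^j$ gates on $D_j$ has a program with which $\ins{Run}_j$ applies that circuit and restores $P_j$. Indeed, each half of the circuit touches at most $w2^{j-1}$ qubits. Choose a permutation that moves them into $D_{j-1}$, and for $j=1$ into the order that the gate expects. Write the program of the relabeled half, followed by the settings of this permutation, into the corresponding half of $P_j$. The claim follows by induction, and the required sequence is $\ins{Run}_n$.

The recursion $|P_j|=2|P_{j-1}|+2|C_j|$ gives $|P_j|=\Ot(2^j)$. Apart from its recursive calls, $\ins{Run}_j$ contains $4|C_j|+|P_j|=\Ot(2^j)$ gates, and it is called $2^{n-j}$ times. The widths therefore add up to $\Ot(T)$. Level $j\ge1$ introduces at most $2\log_2(w2^j)$ distinct layers, so there are $\Ot(1)$ in all.

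We next define $\ell_s(k)$ for $0<k<s$. Stirling's formula \cite{Robbins} states that
\[
0<\ln m!-\big[(m+\tfrac12)\ln m-m+\ln\sqrt{2\pi}\big]<\frac1{12m}
\]
Replacing the three factorials by this approximation changes $\log_2\binom sk$ by less than $1/4$. We evaluate the resulting expression to within $1/4$, which takes time polynomial in $\log s$, and round to the nearest integer. The result satisfies \eqref{eqn:ell}.

Finally, we compute $\iota(\tau)$. The number of instructions generated by each distinct layer and by each $\ins{Run}_j$ is stored in a table of size $\Ot(1)$. Comparisons recognize \ins{End} and \ins{Out}. In all other cases we descend the recursion, subtracting stored lengths to find the layer or the call that contains $\tau$. Within a layer, a comparison and a division give the sweep, the block $k$, and the place in the block. The values $\ell_s(k-1)$ and $\ell_s(k)$ then determine the instruction. This takes time $\Ot(1)$, and hence gives an efficiently constructible Boolean circuit of size $\Ot(1)$.

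\section{Construction of the Clock}
\label{app:clock}
Let $\Phi$ be a Boolean circuit of fan-in two that reads an $r$-bit register $y$. It outputs $y+1\bmod2^r$ and, for each distinct instruction $\iota$, a bit that indicates whether $\iota(y)=\iota$. Let $\Phi'$ read a second register $y'$ and output $y'-1\bmod2^r$. The \emph{work bits} are $y$, $y'$, and one bit for each gate of the two circuits. A gate is evaluated, or erased, by adding its value to its bit modulo two.

At position $\tau K$ we have $y=\tau$, the circuit $\Phi$ is evaluated, and all other work bits are zero. The following operations are then carried out one bit at a time:
\begin{enumerate}
\item add the output $y+1$ of $\Phi$ bitwise into $y'$;
\item evaluate $\Phi'$;
\item erase $\Phi$, in reverse order;
\item add the output of $\Phi'$ bitwise into $y$, which clears $y$;
\item erase $\Phi'$, in reverse order;
\item swap $y$ and $y'$;
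\item evaluate $\Phi$.
\end{enumerate}
This is Bennett's reversible computation \cite{Bennett}, ordered so that $y$ and $y'$ are always linked by an evaluated circuit while both hold a value. After padding with identities, it is a sequence $J_1,\dots,J_{K-1}$ of permutations on at most three bits each, where $K\ge6$ is even and $K=\Ot(1)$. The work bits at position $\tau K+u$ are those obtained after $J_u$. At position $\tau K+K-1$ they already equal the work bits at position $(\tau+1)K$.

The \emph{phase} $u$ is stored in $m=K/2$ further bits $v_1,\dots,v_m$, which we extend to all indices by $v_{i+m}=1-v_i$. Phase $u$ is the string with $v_{u-m+1}=\dots=v_u=1$. The $K$ phases are the strings $1^i0^{m-i}$ and $0^i1^{m-i}$. They are characterized by the $O(K^3)$ three-bit constraints that forbid the subsequences $010$ and $101$. Among them, phase $u$ is recognized by $(v_u,v_{u+1})=(1,0)$.

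For each $u$ there are $r$ \emph{free} work bits, such that every other work bit is either zero or a fixed function of at most two bits that precede it in an acyclic order. The free bits are $y$ during operations 1, 2, and 7, and $y'$ during operations 3--5. During operation 6 they are the bits that currently hold $\tau+1$. We impose each of these relations conditionally on $(v_u,v_{u+1})=(1,0)$, which gives $O(K^2)$ constraints on at most five bits. For a fixed phase, the constraints have exactly $2^r$ solutions. The $2^r$ valid strings of that phase are distinct solutions, so there are no others.

Let $\Gamma_u\defeq\ket{110}\bra{100}$ act on $(v_{u-1},v_u,v_{u+1})$. It maps phase $u-1$ to phase $u$ and annihilates the other phases, and its adjoint does the reverse. We set $A_u\defeq\Gamma_u\otimes J_u$ and $A_\iota\defeq\Gamma_0\otimes\proj1$, where the projector acts on the indicator bit of $\iota$. These operators have the properties stated in Sec.~\ref{sec:clock}.

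\section{Derivation of the Bounds for a Classical Oracle}
\label{app:oracle}
We store $x$ in an additional register of $N$ qubits, as in \cite{Zhandry}. Let $\Theta$ be the real rotation of each of these qubits that takes $\ket0$ to $\cos\theta\ket0+\sin\theta\ket1$, and define
\[
\mc H(\theta)\defeq\Theta^\dagger\Big(\sum_x\proj x\otimes H(x)\Big)\Theta
\]
This operator arises from the expression in Assumption~\ref{asm:oracle} by replacing $O_x$ with
\begin{equation}
\label{eqn:rotated}
\sum_i(\cos2\theta\;\sigma_i^z-\sin2\theta\;\sigma_i^x)\otimes\proj i
\end{equation}
The unitary \eqref{eqn:rotated} has period $\pi$, and its first two derivatives have norms $2$ and $4$. By the product rule,
\begin{equation}
\label{eqn:osecond}
\|\mc H(\theta+\varepsilon)+\mc H(\theta-\varepsilon)-2\mc H(\theta)\|\le4q^2\varepsilon^2
\end{equation}
For a unit vector $\Psi$, let $x$ be the outcome of measuring the additional register of $\Theta\Psi$, and let $\psi_x$ be the remaining state. Then
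\begin{equation}
\label{eqn:average}
\bra\Psi\mc H(\theta)\ket\Psi=\E\,\bra{\psi_x}H(x)\ket{\psi_x},\qquad
\bra\Psi Y\ket\Psi=\E\,\bra{\psi_x}Y\ket{\psi_x}
\end{equation}

\subsection{Promise Gap}
By \cite{BBHT}, there is a circuit with $T=\Theta(\sqrt N)$ calls that always accepts $x=0$ and rejects every $x\ne0$ with probability at least $2/3$. Let $\Psi$ be $\ket{0^N}$ times a ground state of $H(0)$, and let $\varepsilon=\arcsin N^{-1/2}$. At $\theta=\pm\varepsilon$ the bits of $x$ are independent with mean $1/N$, so $x\ne0$ with probability at least $1/2$. Relations \eqref{eqn:osecond} and \eqref{eqn:average} then give $E_\no-E_\yes\le4q^2\varepsilon^2\le\pi^2q^2/N$.

\subsection{Spectral Gap}
Consider the circuit that performs $T-1$ Grover iterations on the uniform superposition and uses one more call to output $x_i$ at the resulting index $i$. Put $n\defeq2T-1$. If a fraction $\sin^2\vartheta$ of the items is marked, the output is $1$ with probability $\sin^2n\vartheta$ \cite{BBHT}. The probability of $0$ minus the probability of $1$ is thus $\mc C_n(\bar x)$, where $\bar x\defeq N^{-1}\sum_i(-1)^{x_i}$ and $\mc C_n$ is the Chebyshev polynomial of degree $n$. Its derivative is at most $n^2$ in absolute value on $[-1,1]$. Set
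\[
\varepsilon\defeq\frac\pi{2n},\qquad\theta_j\defeq j\varepsilon,\qquad
m\defeq\Big\lceil\frac{2\Lambda Q}{\varepsilon^2}\Big\rceil,\qquad
J\defeq\Big\lceil\frac{4\Lambda}{\varepsilon^2}\Big\rceil
\]
where $j$ is taken modulo $2n$, and note that $\mc C_n(\cos2\theta_j)=(-1)^j$. We assume
\begin{equation}
\label{eqn:largeN}
N\ge144\,n^4Jqm/\eta
\end{equation}
which follows from the condition stated after \eqref{eqn:oraclebound}.

Let $\mc F_k$ be the subspace in which the additional register has Hamming weight at most $k$. Let $\lambda_k(\theta)$ be the minimum of $\langle\mc H(\theta)\rangle$ over its unit vectors. For a unit vector $\Psi\in\mc F_k$ measured at the angle $\theta_j$, let $\nu_j(\Psi)$ be the expected weight of $\psi_x$ outside the ground space of $H(x)$. We derive two estimates for $k<Jqm$.

The first estimate says that $\Psi$ cannot be nearly in the ground spaces at two consecutive angles. The sums of the raising operators and of the lowering operators each have norm at most $\sqrt{(k+1)N}$ on $\mc F_k$. Hence,
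\[
\sqrt{\E(\bar x-\cos2\theta_j)^2}
\le\Big\|\frac1N\sum_i(\sigma_i^z-I)\Psi\Big\|+\Big\|\frac1N\sum_i\sigma_i^x\Psi\Big\|
\le\frac{2k}N+2\sqrt{\frac{k+1}N}\le4\sqrt{\frac{k+1}N}
\]
By Markov's inequality and \eqref{eqn:largeN}, we have $|\bar x-\cos2\theta_j|\le2/(3n^2)$ except with probability $36n^4(k+1)/N\le\eta/4$. For such $x$ the circuit outputs $j\bmod2$ with probability at least $2/3$. A state with weight $\nu$ outside the ground space is within trace distance $\sqrt\nu$ of a ground state, so Assumption~\ref{asm:readout} gives it $(-1)^j\langle Y\rangle\ge\eta-2\sqrt\nu$. For the exceptional $x$ we use $(-1)^j\langle Y\rangle\ge\eta-2$. Averaging with Jensen's inequality leads to
\[
(-1)^j\bra\Psi Y\ket\Psi\ge\frac\eta2-2\sqrt{\nu_j(\Psi)}
\]
The expectation on the left does not depend on $j$. Adding two consecutive inequalities, we get
\begin{equation}
\label{eqn:excited}
\nu_j(\Psi)+\nu_{j+1}(\Psi)\ge\frac{\eta^2}8
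\end{equation}

The second estimate bounds the mean ground energy $\bar E\defeq\E\,\lambda_{\min}(H(x))$ from below. As in \cite{MW}, we replace the unknown ground state by a maximally mixed state. Adjoin a second copy of the $Q$ qubits, maximally entangled with a reference system. Apply $(\Lambda-\mc H(\theta_j))^m$ to this copy and to the additional register of $\Psi$, and call the resulting vector $v$. By \eqref{eqn:rotated}, each factor raises the Hamming weight by at most $q$, so all intermediate vectors have weight at most $k+qm$. The compression of $\Lambda-\mc H(\theta_j)$ to that subspace is positive semi-definite with norm $\Lambda-\lambda_{k+qm}(\theta_j)$. Therefore,
\[
\big(\Lambda-\lambda_{k+qm}(\theta_j)\big)^{2m}\ge\|v\|^2
=2^{-Q}\,\E\,\mathrm{Tr}\big(\Lambda-H(x)\big)^{2m}\ge2^{-Q}(\Lambda-\bar E)^{2m}
\]
Since $Q\le2m$, we have $2^{Q/(2m)}\le1+Q/(2m)$, and it follows that $\bar E\ge\lambda_{k+qm}(\theta_j)-\Lambda Q/m$. By \eqref{eqn:average} and the choice of $m$,
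\begin{equation}
\label{eqn:lower}
\bra\Psi\mc H(\theta_j)\ket\Psi\ge\lambda_k(\theta_j)-\zeta_j+\Delta\,\nu_j(\Psi),\qquad
\zeta_j\defeq\lambda_k(\theta_j)-\lambda_{k+qm}(\theta_j)+\frac{\varepsilon^2}2
\end{equation}

It remains to choose $k$. The average of $\lambda_k(\theta_j)$ over $j$ is nonincreasing in $k$ and lies in $[-\Lambda,\Lambda]$. For some $k\in\{0,qm,\dots,(J-1)qm\}$ it therefore drops by at most $2\Lambda/J\le\varepsilon^2/2$ between $k$ and $k+qm$. We fix this $k$, so that the average of $\zeta_j$ is at most $\varepsilon^2$.

Let $\Psi_j\in\mc F_k$ attain $\lambda_k(\theta_j)$. Then \eqref{eqn:lower} gives $\Delta\,\nu_j(\Psi_j)\le\zeta_j$. Applying \eqref{eqn:lower} at the neighboring angles and using \eqref{eqn:excited}, we find
\[
\bra{\Psi_j}\mc H(\theta_{j\pm1})\ket{\Psi_j}\ge\lambda_k(\theta_{j\pm1})-\zeta_{j\pm1}-\zeta_j+\frac{\eta^2\Delta}8
\]
By \eqref{eqn:osecond}, the two left sides add up to at most $2\lambda_k(\theta_j)+4q^2\varepsilon^2$. When we average over $j$, the terms $\lambda_k$ cancel and leave
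\[
\frac{\eta^2\Delta}4\le4q^2\varepsilon^2+4\varepsilon^2\le\frac{2\pi^2q^2}{T^2}
\]
This is the second bound in \eqref{eqn:oraclebound}.

\end{document}
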